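\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=24mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Question}[theorem]{Question}
\newtheorem{Answer}[theorem]{Answer}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\rk}{rk}

\title{On Orbit-Preserving Endomorphisms of Free Solvable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ionin and Semidetnov proved that a primitive-preserving endomorphism of a free
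metabelian group of finite rank is an automorphism. We extend this to free
solvable groups of every derived length. In rank at least three, we show that
it is enough to preserve the automorphic orbit of any one nontrivial element.
In rank two, this stronger statement holds exactly when the derived length is
at most two. Neither statement extends to all solvable varieties.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Problem~14.85 of the Kourovka Notebook \cite{KM26} asks whether an endomorphism
of a free metabelian group of finite rank that takes primitive elements to
primitive elements must be an automorphism. Ionin and Semidetnov recently
showed that it must \cite[Answer~1.2]{IS26}. This paper treats arbitrary
derived length and arbitrary automorphic orbits.

\subsection*{Motivation}

The proof in \cite{IS26} depends on two special features of the problem.

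\begin{enumerate}
\item The Jacobian of a metabelian endomorphism has entries in a commutative
ring. If it is not invertible, its determinant vanishes in some finite field.
For larger derived length, the group ring is neither commutative nor
Noetherian.

\item The Fox row of a primitive element is unimodular, so it survives every
specialization. The Fox row of a general element may vanish just where the
Jacobian is singular.
\end{enumerate}

We show that neither feature is needed.

\subsection*{Organization}

Each section is devoted to one question.

\begin{itemize}
\item Section~\ref{sec:main} contains the main theorem: orbit-preserving
endomorphisms of free solvable groups of finite rank at least three are
automorphisms. The statement for primitive elements in every finite rank is a
consequence.
\item Section~\ref{sec:two} shows that the main theorem covers exactly the
ranks and derived lengths for which it is true, and that finitely many
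primitive elements do not suffice.
\item Section~\ref{sec:var} gives counterexamples in other solvable varieties,
in every rank at least two.
\end{itemize}

\medskip
The \emph{derived series} of a group \(G\) is \(G^{(0)}=G\),
\(G^{(i+1)}=(G^{(i)})'\). Maps are composed from right to left.

\section{Orbit-preserving endomorphisms of free solvable groups}
\label{sec:main}

For a free group \(F\) of finite rank \(n\), the quotient
\[
S_d=S_{n,d}=F/F^{(d)}
\]
is the \emph{free solvable group} of rank \(n\) and derived length \(d\). An
automorphism of \(S_d\) is \emph{tame} if it comes from \(\Aut(F)\). The
\emph{automorphic orbit} of \(w\in S_d\) is
\(\Orb(w)=\{\alpha(w):\alpha\in\Aut(S_d)\}\). The members of free bases, called
\emph{primitive} elements, form one such orbit. An endomorphism that maps this
orbit into itself is \emph{primitive-preserving}.

Shpilrain conjectured that an endomorphism of \(F\) that maps a nontrivial orbit
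into itself is an automorphism \cite{S98}, and Lee proved this \cite{L02}.
Snopce and Tanushevski proved the analogue for relatively free pro-\(p\) groups
of finite rank \cite[Corollary~4.6]{ST15}. Endimioni studied the question for
relatively free nilpotent and metabelian groups \cite{E03,E05}.
Primitive-preserving endomorphisms of \(S_{n,d}\) were known to be
automorphisms for \(n=d=2\) \cite{GT97}, for \(n=2\) and all \(d\) \cite{T15},
and for \(d=2\) and all \(n\) \cite{IS26}.

\begin{Question}[{cf.~\cite[Problem~14.85]{KM26} and \cite{S98}}]
\label{q:main}
Let \(1\neq w\in S_{n,d}\). Is every endomorphism of \(S_{n,d}\) that maps
\(\Orb(w)\) into itself an automorphism?
\end{Question}

\begin{Answer}
\label{ans:main}
Yes, unless \(n=2\) and \(d\geq3\). Outside this range, an endomorphism
\(\varphi\) of \(S_{n,d}\) is an automorphism as soon as
\[
\varphi(\alpha(w))\in\Orb(w)\qquad\text{for every tame automorphism }\alpha.
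\]
Moreover, for all \(n,d\geq1\), every primitive-preserving endomorphism of
\(S_{n,d}\) is an automorphism.
\end{Answer}

The new case is \(n\geq3\). We include \(n=2\), \(d\leq2\) because it takes only
a few more lines. For \(n=2\), the last assertion is Timoshenko's theorem
\cite{T15}, which we quote.

\subsection{Solution}

Suppose that \(\varphi\) induces an automorphism of \(S_e\) but not of
\(S_{e+1}\). Its Jacobian is then noninvertible over \(\Z S_e\). We reach a
contradiction in four steps.

\begin{enumerate}
\item If a primitive element acts trivially on a finite simple \(S_e\)-module
\(W\), then the automorphisms of \(F\) that preserve \(W\) are transitive on
the nonzero elements of \(H_1(F,W)\).

\item A noninvertible matrix over \(\Z S_e\) stays noninvertible over
\(\Z[F/K']\) for some normal subgroup \(K\) of finite index that contains a
primitive element.

\item Inducing a suitable character of \(K\) gives a module \(W\) as in the
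first step. The Jacobian is singular on \(W\), and no endomorphism fixing \(w\)
induces zero on \(H_1(F,W)\).

\item Some nonzero homology class is therefore killed by no endomorphism
fixing \(w\). By the first step, this class can be moved into the kernel of the
Jacobian.
\end{enumerate}

The idea of moving a vector into the kernel of a specialized Jacobian comes
from \cite{IS26}. The last step is modelled on the minimal retracts of
\cite{ST15}.

Given a basis \(x_1,\ldots,x_n\) of \(F\), let \(\partial_i\) be the Fox
derivatives. For \(u\in F\) and \(\psi\in\End(F)\), put
\[
D(u)=(\partial_1u,\ldots,\partial_nu),\qquad
b=(x_1-1,\ldots,x_n-1)^{\mathsf T},\qquad
J(\psi)=(\partial_j\psi(x_i))_{i,j}.
\]
The same symbols denote the images over the group ring of any quotient of
\(F\). The Fox identities \cite{F53} are
\[
D(uv)=D(u)+uD(v),\qquad D(u)b=u-1,\qquad D(\psi(u))=\psi(D(u))J(\psi).
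\]
In particular, \(J(\psi)b=\psi(b)\) and \(J(\psi\eta)=\psi(J(\eta))J(\psi)\).

\begin{proposition}
\label{prop:fox}
Let \(P\trianglelefteq F\) and \(\psi\in\End(F)\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item The map \(D\) induces an injection \(F/P'\to\Z[F/P]^{1\times n}\). It
identifies \(P/P'\) with the left module \(\{q:qb=0\}\).
\item The group \(F/P'\) is torsion-free.
\item If \(\psi\) induces an automorphism of \(S_e\) and \(J(\psi)\) is
invertible over \(\Z S_e\), then \(\psi\) induces an automorphism of
\(S_{e+1}\).
\end{enumerate}
\end{proposition}

\begin{proof}
All three facts are classical, and (i) is the Magnus embedding. For (ii), let
\(g^k\in P'\) with \(k\geq1\). The group \(E=\langle g,P\rangle\) is free and
\(g^k\in E'\), so \(g\in E'\leq P\). As \(P/P'\) is free abelian, \(g\in P'\).
For (iii), the map \(q\mapsto\psi(q)J(\psi)\) is a bijection of
\((\Z S_e)^{1\times n}\), and \(\psi(q)J(\psi)b=\psi(qb)\). By (i), \(\psi\) is
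bijective on \(F^{(e)}/F^{(e+1)}\).
\end{proof}

We also use three published theorems.

\begin{theorem}
\label{thm:known}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(Gasch\"utz \cite{G54})} Let \(K\) be a normal subgroup of a free
group of rank \(k\), with finite quotient \(Q\). If the characteristic of a
field \(\Bbbk\) does not divide \(|Q|\), then
\(\Bbbk\otimes K/K'\cong\Bbbk\oplus(\Bbbk Q)^{k-1}\) as \(Q\)-modules.
\item \textup{(Gruenberg \cite{G57})} Free solvable groups are residually
finite \(p\)-groups for every prime \(p\).
\item \textup{(Kropholler--Linnell--Moody \cite{KLM88})} The integral group
ring of a torsion-free solvable group is an Ore domain.
\end{enumerate}
\end{theorem}

\paragraph{Step 1: transitivity.}
For a right \(\Z F\)-module \(W\), we have
\[
H_1(F,W)=\{q\in W^{1\times n}:qb=0\}.
\]
An endomorphism \(\psi\) \emph{preserves} \(W\) if \(\psi(g)\) and \(g\) act
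in the same way on \(W\) for all \(g\in F\). It then induces the map
\(\psi_*(q)=qJ(\psi)\) on \(H_1(F,W)\). This is the usual induced map on
homology, so it may be computed in any basis.

The next lemma is a version of \cite[Lemma~1.5]{IS26} for modules of higher
dimension. A generator that acts trivially is used in the same way by
Grunewald and Lubotzky \cite{GL09}.

\begin{lemma}
\label{lem:trans}
Let \(n\geq3\), and let \(W\) be a finite simple right \(\Z S_e\)-module on
which some primitive element of \(F\) acts trivially. The automorphisms of
\(F\) that preserve \(W\) act transitively on \(H_1(F,W)\setminus\{0\}\).
\end{lemma}

\begin{proof}
Choose the basis so that \(x_1\) acts trivially, and put
\(F_0=\langle x_2,\ldots,x_n\rangle\). Then
\[
H_1(F,W)=W\oplus V_0,\qquad V_0=H_1(F_0,W).
\]
The group \(V_0\) is nonzero, being the kernel of a homomorphism
\(W^{n-1}\to W\). Let \(L=F_0/N_0\) be the image of \(F_0\), and hence of
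\(F\), in \(\Aut(W)\).

We claim that \(H_1(L,W)=0\). This is clear if \(L=1\). Otherwise let \(E\) be
a minimal normal subgroup of the finite solvable group \(L\). It has
prime-power order, and \(W^E=0\) because \(W\) is simple and faithful. Hence
\(|E|\) is prime to \(|W|\), and \(H_0(E,W)=H_1(E,W)=0\). The five-term exact
sequence gives the claim.

The five-term sequence for \(N_0\trianglelefteq F_0\) now shows that \(V_0\) is
generated by the rows \(\xi D(v)\), with \(\xi\in W\) and \(v\in N_0\). Over
\(\Z L\), the rows \(D(v)\) form a left module. Since \(W\) is simple, it
follows that
\begin{equation}
\label{eq:span}
V_0=\{\xi D(v):v\in N_0\}\qquad\text{for each fixed }\xi\neq0.
\end{equation}

Let \(v\in N_0\), \(g\in F_0\), and \(i\geq2\). The following automorphisms
change one generator each and preserve \(W\). They act on
\((\xi,q)\in W\oplus V_0\), where \(q=(q_2,\ldots,q_n)\), as shown:
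\[
\begin{array}{l@{\qquad}l}
x_1\mapsto vx_1, &(\xi,q)\mapsto(\xi,\ q+\xi D(v)),\\[2pt]
x_i\mapsto x_1x_i, &(\xi,q)\mapsto(\xi+q_i,\ q),\\[2pt]
x_1\mapsto gx_1g^{-1}, &(\xi,q)\mapsto(\xi g,\ q).
\end{array}
\]
If \(\xi\neq0\), the first type changes \(q\) arbitrarily, by \eqref{eq:span}.
A conjugate of the second type by the third adds \(q_ig\) to \(\xi\). If
\(q\neq0\), products of these change \(\xi\) arbitrarily, again by simplicity.
Both summands are nonzero, so the action is transitive.
\end{proof}

\paragraph{Step 2: virtually abelian quotients.}
Throughout this step, \(n\geq3\). Call \(K\trianglelefteq F\)
\emph{admissible} if \(Q=F/K\) is a finite \(5\)-group and \(K\) contains a
primitive element. A basis of \(F\) is \emph{adapted} to \(K\) if \(x_1\in K\).
For such a basis, put \(K_0=K\cap\langle x_2,\ldots,x_n\rangle\).
Proposition~\ref{prop:fox}(i) gives a decomposition of left \(Q\)-modules
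\[
A:=K/K'=\Z Q\oplus B,\qquad B:=K_0/K_0'.
\]
Write \([z]\) for the class of \(z\in K\) in \(A\), so that \([x_1]=(1,0)\).
Let \(\lambda\colon A\to B\) be the projection.

\begin{lemma}
\label{lem:generic}
Let \(K\) be admissible, and let \(X\subset A\) be finite.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is an adapted basis for which \(\lambda\) is injective on \(X\).
\item For such a basis and any \(z\in K\), there is \(\alpha\in\Aut(F)\) with
\(\alpha(K)=K\) such that \(X\) maps injectively to
\(B/(B\cap\Q\,\lambda[\alpha(z)])\).
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that \(\rk(rB)\geq2\) for \(0\neq r\in\Z Q\). By
Theorem~\ref{thm:known}(i), \(\Q\otimes B\) contains \(\Q\oplus\Q Q\). If the
right ideal \(r\Q Q\) has dimension at least two, we are done. Otherwise \(Q\)
acts trivially on it, since \(|Q|\) is odd. Then \(r\) is a multiple of the sum
of the elements of \(Q\), and it is nonzero on the summand \(\Q\) as well.

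Recall that finitely many cosets of subgroups of smaller rank cannot cover a
free abelian group of finite rank.

(i) Start with any adapted basis. Replacing \(x_1\) by \(v^{-1}x_1\), where
\(v\in K_0\), replaces \(\lambda\) by \((r,s)\mapsto s+r[v]\). For
\((r,s)\neq0\), the solutions \([v]\in B\) of \(s+r[v]=0\) form either the
empty set or a coset of a subgroup of smaller rank. Choose \(v\) to avoid these
sets for all nonzero differences \((r,s)\) of elements of \(X\).

(ii) Write \([z]=(r,s)\). If \([z]=0\), take \(\alpha=1\). If \(r=0\) and
\(s=(s_2,\ldots,s_n)\) has \(s_i\neq0\), the automorphism \(x_i\mapsto x_1x_i\)
replaces \(r\) by \(s_i\). We may therefore assume that \(r\neq0\). For
\(v\in K_0\), the automorphism \(x_1\mapsto vx_1\) replaces \(\lambda[z]\) by
\(s+r[v]\). As \(\rk(rB)\geq2\), we can put this vector outside the finitely
many lines spanned by differences of elements of \(\lambda(X)\). All the
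automorphisms used induce the identity on \(Q\).
\end{proof}

\begin{lemma}
\label{lem:approx}
For every \(h\geq0\) and every finite \(X\subset F\), there is an admissible
\(K\geq F^{(h)}\) with
\[
X\cap KF^{(i)}\subseteq F^{(i)},\qquad 0\leq i\leq h.
\]
\end{lemma}

\begin{proof}
For \(h=0\), take \(K=F\). To pass from \(h\) to \(h+1\), let \(Y\subset F\) be
the union of the supports of the entries of \(D(g)\), \(g\in X\). Choose \(K\)
for \(h\) and the set \(X\cup Y^{-1}Y\). Elements of \(Y\) that agree modulo
\(K\) then agree modulo \(F^{(h)}\). Proposition~\ref{prop:fox}(i) gives
\(X\cap K'\subseteq F^{(h+1)}\).

By Lemma~\ref{lem:generic}(i), there is an adapted basis such that
\(\lambda[g]\neq0\) for all \(g\in(X\cap K)\setminus K'\). Choose \(m\) so that
none of these vectors lies in \(5^mB\), and let \(K^+\) be the kernel of
\(K\to B/5^mB\). This subgroup is normal in \(F\), has index a power of \(5\),
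and contains both \(x_1\) and \(K'\geq F^{(h+1)}\). Moreover,
\(X\cap K^+\subseteq F^{(h+1)}\). The conditions for \(i\leq h\) hold because
\(K^+\leq K\).
\end{proof}

The following degree bound takes the place of Cramer's rule.

\begin{lemma}
\label{lem:degree}
Let \(L\) be a torsion-free solvable group, and let \(\nu\colon L\to\Z\) be an
epimorphism. Suppose that a finite linear system \(Ty=v\) in \(k\) unknowns
has a unique solution \(y\) over \(\Z L\). If \(|\nu|\leq N\) on the supports
of \(T\) and \(v\), then \(|\nu|\leq2kN\) on the support of \(y\).
\end{lemma}

\begin{proof}
Left multiplication by \(T\) is injective, so \(T\) has rank \(k\) over the
skew field of fractions of \(\Z L\). After discarding equations, we may assume
that \(T\) is square and still injective.

Grade \(\Z L\) by \(\nu\). Each homogeneous component is a free right module of
rank one over the Ore domain \(\Z[\ker\nu]\). Choose \(t\in L\) with
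\(\nu(t)=1\), and suppose that \(y\) has top degree \(h>0\). The columns
supported in degrees \([-h,0]\), together with
\(y,yt^{-1},\ldots,yt^{1-h}\), span a free \(\Z[\ker\nu]\)-module of rank
\(k(h+1)+h\). Indeed, the last \(h\) columns have distinct positive top
degrees. Since \(Tyt^{-i}=vt^{-i}\), the matrix \(T\) embeds this module in the
module of columns supported in degrees \([-h-N,N]\). The latter has rank
\(k(h+2N+1)\). Hence \(h\leq2kN\). The same argument applies to \(-\nu\).
\end{proof}

Detection of invertible matrices in finite quotients was studied by Sikorav
\cite{Si19}. Here we need quotients of a prescribed kind.

\begin{proposition}
\label{prop:detect}
Let \(n\geq3\) and \(e\geq1\). Let \(M\) be a noninvertible square matrix over
\(\Z S_e\), and let \(w\in F\). There is an admissible \(K\geq F^{(e-1)}\) such
that \(M\) is noninvertible over \(\Z[F/K']\), and such that \(w\notin K'\) if
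\(w\notin F^{(e)}\).
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:approx}, with \(h=e-1\), to an increasing sequence of
finite sets exhausting \(F\). This gives admissible subgroups \(K_j\). Put
\(G=S_e\) and \(\Gamma_j=F/K_j'\), and let \(\pi_j\colon G\to\Gamma_j\) be the
quotient map. The groups \(\Gamma_j\) are torsion-free and solvable.

If \(0\leq i<e\) and \(H\leq G^{(i)}\) is finitely generated, then
\begin{equation}
\label{eq:separate}
H\cap\ker\pi_j\leq G^{(i+1)}\qquad\text{for all large }j.
\end{equation}
To see this, note that \(D\) defines a homomorphism
\(G^{(i)}\to(\Z S_i)^{1\times n}\) with kernel \(G^{(i+1)}\). All rows \(D(g)\),
\(g\in H\), are supported in a single finite subset of \(S_i\). For large
\(j\), this subset embeds in \(F/K_jF^{(i)}\). If \(\pi_j(g)=1\), then \(D(g)\)
vanishes over \(\Z[F/K_jF^{(i)}]\), and hence over \(\Z S_i\). This proves
\eqref{eq:separate}. Taking \(H\) cyclic shows that each nontrivial element of
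\(G\) survives in \(\Gamma_j\) for all large \(j\).

\smallskip
\emph{Claim. Let \(Ty=v\) be a finite linear system with coefficients in
\(\Z G^{(i)}\). If its image has exactly one solution over \(\Z\Gamma_j\) for
all large \(j\), then it has a solution over \(\Z G\).}
\smallskip

For \(L\leq\Gamma_j\), the ring \(\Z\Gamma_j\) is a free left \(\Z L\)-module
with a basis containing \(1\). Thus a system with coefficients in \(\Z L\) has
exactly one solution over \(\Z\Gamma_j\) if and only if it has exactly one over
\(\Z L\). With \(L=1\), this proves the claim for \(i=e\). We proceed by
downward induction on \(i\).

Let \(H\leq G^{(i)}\) be generated by the supports of \(T\) and \(v\), and put
\(H_0=H\cap G^{(i+1)}\). The group \(H/H_0\) is free abelian of finite rank. By
\eqref{eq:separate},
\begin{equation}
\label{eq:same}
\pi_j(H)/\pi_j(H_0)=H/H_0\qquad\text{for all large }j.
\end{equation}
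The solution over \(\Z\Gamma_j\) has entries in \(\Z[\pi_j(H)]\). Apply
Lemma~\ref{lem:degree} to \(L=\pi_j(H)\) and each coordinate function of
\(H/H_0\). It shows that the support of the solution projects into a finite
subset of \(H/H_0\) that is independent of \(j\).

Let \(\Sigma\) be a transversal of \(H_0\) in \(H\), and let
\(\Sigma_0\subseteq\Sigma\) represent this finite subset. For
\(\tau\in\Sigma_0\), write
\[
T\tau=\sum_{\sigma\in\Sigma}\sigma T_{\sigma,\tau},\qquad
v=\sum_{\sigma\in\Sigma}\sigma v_\sigma,
\]
where \(T_{\sigma,\tau}\) and \(v_\sigma\) have entries in \(\Z H_0\). The
system
\begin{equation}
\label{eq:descend}
\sum_{\tau\in\Sigma_0}T_{\sigma,\tau}\,y_\tau=v_\sigma,\qquad\sigma\in\Sigma,
\end{equation}
has finitely many nontrivial equations, and its coefficients lie in
\(\Z G^{(i+1)}\). By \eqref{eq:same}, its solutions over \(\Z[\pi_j(H_0)]\)
correspond bijectively to the solutions of \(\pi_j(T)y=\pi_j(v)\) supported in
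\(\pi_j(\Sigma_0H_0)\). For large \(j\), there is exactly one. By induction,
\eqref{eq:descend} has a solution over \(\Z G\), and then
\(y=\sum_\tau\tau y_\tau\) solves \(Ty=v\). The claim follows.

Suppose that \(\pi_j(M)\) were invertible for all large \(j\). The claim,
applied to each column, would give a matrix \(Y\) over \(\Z G\) with \(MY=I\).
Then \(\pi_j(YM-I)=0\) for all large \(j\), so \(YM=I\), a contradiction. Hence
\(\pi_j(M)\) is noninvertible for infinitely many \(j\). Take \(K=K_j\) for a
sufficiently large such \(j\).
\end{proof}

\paragraph{Step 3: a finite module.}
For a character \(\chi\colon K\to\overline{\F}_p^{\,\times}\) of a finitely
generated group, let \(\Bbbk\) be the finite field generated by its values. Let
\(\Bbbk_\chi\) denote \(\Bbbk\) with \(K\) acting through \(\chi\). The Fox row
of an element may vanish at \(\chi\), so we use its leading term.

\begin{lemma}
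\label{lem:leading}
Let \(K\) be a finitely generated free group with a character \(\chi\) as
above. Let \(P\leq\ker\chi\) be normal in \(K\), with \(K/P\) residually a
finite \(p\)-group, and let \(z\in P\setminus P'\). Suppose that
\(\psi\in\End(K)\) satisfies
\[
\chi\psi=\chi,\qquad\psi(P)\leq P,\qquad\psi(z)\equiv z\pmod{P'}.
\]
Then \(\psi_*\) is nonzero on \(H_1(K,\Bbbk_\chi)\).
\end{lemma}

\begin{proof}
Put \(\Lambda=\Z[K/P]\), and let \(\mathfrak m\) be the kernel of the
surjection \(\chi\colon\Lambda\to\Bbbk\). We first check that
\(\bigcap_k\mathfrak m^k=0\). Let \(\mathcal O\) be the ring of Witt vectors of
\(\Bbbk\), and let \(\widetilde\chi\) be the Teichm\"uller lift of \(\chi\).
The map \(g\mapsto\widetilde\chi(g)g\) embeds \(\Lambda\) in
\(\mathcal O[K/P]\). It takes \(\mathfrak m\) into the ideal generated by \(p\)
and the augmentation ideal. This ideal has nilpotent image in
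\((\mathcal O/p^s)[E]\) for every \(s\geq1\) and every finite \(p\)-quotient
\(E\) of \(K/P\). These rings separate the elements of \(\mathcal O[K/P]\),
which proves the assertion.

Compute \(D\), \(b\), and \(J\) in a basis of \(K\), over \(\Lambda\). By
Proposition~\ref{prop:fox}(i) and the chain rule, the row \(\delta=D(z)\)
satisfies
\[
\delta\neq0,\qquad\delta b=0,\qquad\delta=\psi(\delta)J(\psi).
\]
Let \(k\geq0\) be maximal such that all entries of \(\delta\) lie in
\(\mathfrak m^k\). The right \(K\)-module
\(U=\mathfrak m^k/\mathfrak m^{k+1}\) is a direct sum of copies of
\(\Bbbk_\chi\), and \(\delta\) has a nonzero image
\(\overline\delta\in H_1(K,U)\). Since \(\chi\psi=\chi\), the map \(\psi\)
induces a \(K\)-module endomorphism of \(U\). Applying it to each entry gives
\(\psi(\overline\delta)\in H_1(K,U)\). If \(J(\psi)\) annihilated
\(H_1(K,\Bbbk_\chi)\), it would annihilate \(H_1(K,U)\). We would then have
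\(\overline\delta=\psi(\overline\delta)J(\psi)=0\), a contradiction.
\end{proof}

\begin{proposition}
\label{prop:module}
Let \(0\leq e<d\), and assume that \(n\geq3\), or that \(n=2\) and \(e\leq1\).
Let \(M\) be a noninvertible \(n\times n\) matrix over \(\Z S_e\), and let
\(w\in F\setminus F^{(d)}\). After replacing \(w\) by its image under a
suitable automorphism of \(F\), we can find a finite simple right
\(\Z S_e\)-module \(W\) with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \(n\geq3\), some primitive element of \(F\) acts trivially on \(W\).
If \(n=2\), then \(W=\Bbbk_\chi\) for a character \(\chi\) of \(F\).
\item Some nonzero \(q\in W^{1\times n}\) satisfies \(qM=0\).
\item If \(\psi\in\End(F)\) preserves \(W\) and
\(\psi(w)\equiv w\pmod{F^{(d)}}\), then \(\psi_*\neq0\) on \(H_1(F,W)\).
\end{enumerate}
\end{proposition}

\begin{proof}
We construct a subgroup \(K\), a character \(\chi\) of \(K\), and a power
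\(z\in K\) of \(w\). If \(e=0\), then \(M\) is an integer matrix. Choose a
prime \(p\) dividing \(\det M\), and put \(K=F\), \(\chi=1\), \(z=w\), and
\(W=\F_p\). Then (i) and (ii) hold.

Let \(e\geq1\). If \(n\geq3\), take \(K\) from Proposition~\ref{prop:detect}.
If \(n=2\), take \(K=F\). Put \(Q=F/K\), \(A=K/K'\), and \(z=w^{|Q|}\). The
left \(\Z[A]\)-module \(\Z[F/K']^{1\times n}\) is free of finite rank, and
right multiplication by \(M\) is a nonbijective endomorphism of it. Its
determinant \(f\in\Z[A]\) is therefore not a unit. Choose a prime \(p\) such
that \(f\bmod p\) is either zero or has at least two terms.

For \(n\geq3\), apply Lemma~\ref{lem:generic} to the support of \(f\), and
replace \(w,z\) by \(\alpha(w),\alpha(z)\). The support of \(f\) then maps
injectively to the free abelian group
\[
C=B/(B\cap\Q\,\lambda[z]).
\]
For \(n=2\), we can arrange the same with \(B=A=\Z^2\) and
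\(\lambda=\mathrm{id}\), since the \(\operatorname{GL}_2(\Z)\)-orbit of a
nonzero vector meets infinitely many lines. In both cases \(K\) is invariant
under the automorphism used. So it remains true that \(w\notin K'\) if
\(w\notin F^{(e)}\).

The image of \(f\) in \(\overline{\F}_p[C]\) is not a unit. Its zero set in the
torus
\[
\Hom(C,\overline{\F}_p^{\,\times})\subseteq\Hom(B,\overline{\F}_p^{\,\times})
\]
is thus nonempty and has dimension at least \(\rk C-1\geq\rk B-2\). Suppose
that \(1\neq g\in Q\), so that \(n\geq3\). The characters of \(B\) fixed by
\(g\) form a closed subset of codimension
\[
\rk((g-1)B)\geq\dim((g-1)\Q Q)
=|Q|\left(1-\frac1{\operatorname{ord}(g)}\right)\geq4,
\]
by Theorem~\ref{thm:known}(i) and because \(Q\) is a \(5\)-group. Hence some
point \(\chi\) of the zero set has trivial stabilizer in \(Q\). Regard \(\chi\)
as a character of \(K\) through \(\lambda\), and put
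\[
\widetilde W=\Bbbk_\chi\otimes_{\Z K}\Z F.
\]

This is a finite module over \(F/K'\), and hence over \(S_e\). Its restriction
to \(K\) is a sum of distinct characters that \(F\) permutes transitively. It
is therefore simple over \(\Bbbk F\). Let \(W\) be a simple \(\Z F\)-submodule.
Then \(\widetilde W=\sum_{\mu\in\Bbbk}\mu W\), so \(\widetilde W\) is a direct
sum of copies of \(W\) as a \(\Z F\)-module.

If \(n\geq3\), then \(\chi\) kills every conjugate of \(x_1\), so \(x_1\) acts
trivially on \(W\). If \(n=2\), then \(W=\widetilde W=\Bbbk_\chi\). This proves
(i). Right multiplication by \(M\) on \(\widetilde W^{1\times n}\) has
determinant \(\chi(f)=0\), which proves (ii).

It remains to prove (iii), now for all \(e\geq0\). Since \(\psi\) preserves
\(W\), it preserves the induced module. Acting on the vector \(1\otimes1\)
shows that \(\psi(K)\leq K\) and that \(\chi\psi=\chi\) on \(K\). Shapiro's
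isomorphism
\[
H_1(K,\Bbbk_\chi)\cong H_1(F,\Bbbk_\chi\otimes_{\Z K}\Z F)
\]
is induced by inclusions, so it commutes with \(\psi_*\). It is thus enough to
find a subgroup \(P\) to which Lemma~\ref{lem:leading} applies.

Suppose first that \(w\in F^{(i)}\setminus F^{(i+1)}\) with \(e\leq i<d\). Take
\(P=F^{(i)}\). This subgroup is \(\psi\)-invariant and lies in \(\ker\chi\). By
Theorem~\ref{thm:known}(ii), \(K/P\) is residually a finite \(p\)-group. Since
\(P/P'\) is torsion-free, \(z\in P\setminus P'\).

Suppose next that \(w\notin F^{(e)}\). Then \(e\geq1\) and \(w\notin K'\), so
\(z\notin K'\) by Proposition~\ref{prop:fox}(ii). Let \(P\) be the preimage in
\(K\) of \(A\cap\Q[z]\). Then \(z\in P\setminus P'\), the group \(K/P\) is free
abelian, and \(P\leq\ker\chi\) by the choice of \(C\). As \(F^{(d)}\leq K'\),
the endomorphism \(\psi\) fixes \([z]\), so \(\psi(P)\leq P\). Also
\(P\geq K'\geq F^{(e)}\).

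In both cases \(F^{(d)}\leq P'\), so \(\psi(z)\equiv z\pmod{P'}\).
Lemma~\ref{lem:leading} gives (iii).
\end{proof}

\paragraph{Step 4: the contradiction.}
We now combine Lemma~\ref{lem:trans} with Proposition~\ref{prop:module}.

\begin{proof}[Proof of Answer~\ref{ans:main}]
For \(n=1\), the group is \(\Z\) and the assertions are clear. Let \(n\geq2\),
lift \(w\) and \(\varphi\) to \(F\), and suppose that \(\varphi\) does not
induce an automorphism of \(S_d\). Since \(S_0=1\), there is \(e\) with
\(0\leq e<d\) such that \(\varphi\) induces an automorphism of \(S_e\) but not
of \(S_{e+1}\). If \(n=2\), then \(e\leq1\) by assumption.

For an endomorphism \(\psi\) of \(F\) that induces an automorphism of \(S_e\),
define the matrix \(\widetilde J(\psi)=\psi^{-1}(J(\psi))\) over \(\Z S_e\).
For two such endomorphisms, the Fox identities give
\begin{equation}
\label{eq:cocycle}
\widetilde J(\psi\eta)=\widetilde J(\eta)\,\eta^{-1}(\widetilde J(\psi)),
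\qquad
\widetilde J(\psi)\,\psi^{-1}(b)=b.
\end{equation}
By Proposition~\ref{prop:fox}(iii), \(M=\widetilde J(\varphi)\) is not
invertible. Take \(W\) from Proposition~\ref{prop:module}. The replacement of
\(w\) made there does not affect the hypothesis on \(\varphi\). Put
\[
V=H_1(F,W),\qquad Z=\{q\in W^{1\times n}:qM=0\}.
\]
Then \(Z\neq0\), and \(Z\leq V\) by the second identity in \eqref{eq:cocycle}.

Let \(\mathcal S\) be the monoid of endomorphisms of \(F\) that preserve \(W\)
and fix \(w\) modulo \(F^{(d)}\). Choose \(\eta\in\mathcal S\) with
\(|\eta_*(V)|\) minimal. Every member of \(\mathcal S\) is then injective on
\(\eta_*(V)\), and \(\eta_*(V)\neq0\) by Proposition~\ref{prop:module}(iii).
Thus there is \(q\in V\) such that
\begin{equation}
\label{eq:survive}
\psi_*(q)\neq0\qquad\text{for every }\psi\in\mathcal S.
\end{equation}

There is \(\alpha\in\Aut(F)\) that preserves \(W\) and satisfies
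\(\alpha_*(q)\in Z\). For \(n\geq3\), this follows from Lemma~\ref{lem:trans}.
If \(n=2\) and \(\chi=1\), then \(V=\F_p^2\), and
\(\operatorname{SL}_2(\Z)\) is transitive on its nonzero vectors. If \(n=2\)
and \(\chi\neq1\), then \(V\) is one-dimensional over \(\Bbbk\), so \(Z=V\).

Since \(\alpha\) preserves \(W\), equation~\eqref{eq:cocycle} gives
\(q\widetilde J(\varphi\alpha)=\alpha_*(q)M=0\). By hypothesis, some
\(\beta\in\End(F)\) induces an automorphism of \(S_d\) and satisfies
\(\beta\varphi\alpha(w)\equiv w\pmod{F^{(d)}}\). Put
\(\theta=\beta\varphi\alpha\). This endomorphism induces an automorphism of
\(S_e\), so it permutes the finite set \(\Hom(S_e,\Aut(W))\). Hence some power
\(\psi=\theta^m\), \(m\geq1\), preserves \(W\) and belongs to \(\mathcal S\).
Applying \eqref{eq:cocycle} to \(\psi=(\theta^{m-1}\beta)(\varphi\alpha)\)
gives
\[
\psi_*(q)=q\widetilde J(\psi)=0,
\]
contrary to \eqref{eq:survive}. This proves the first assertion.

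For \(n\geq3\), the assertion about primitive elements is the case \(w=x_1\).
For \(n=2\), it is the theorem of Timoshenko \cite{T15} quoted above.
\end{proof}

\section{Rank two and finite sets of elements}
\label{sec:two}

Nielsen proved that every automorphism of the free group of rank two takes
\([x_1,x_2]\) to a conjugate of \([x_1,x_2]^{\pm1}\), and that this property
characterizes automorphisms. By a theorem of Bachmuth, Formanek, and Mochizuki,
every automorphism of \(S_{2,d}\) is tame \cite{BFM76}. Gupta and Shpilrain
showed that Nielsen's characterization fails for a wide class of groups
\(F/P'\) \cite{GS93}. Part~(i) of the answer below is essentially a
reformulation of this failure. We give a proof that also yields part~(ii).

\begin{Question}
Does Question~\ref{q:main} have an affirmative answer for \(n=2\) and
\(d\geq3\)? In the last assertion of Answer~\ref{ans:main}, is it enough to
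test a fixed finite set of primitive elements?
\end{Question}

\begin{Answer}
\label{ans:two}
No, in both cases.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For \(d\geq3\), some endomorphism of \(S_{2,d}\) maps
\(\Orb([x_1,x_2])\) into itself and is not an automorphism. Thus
Question~\ref{q:main} has an affirmative answer for all \(w\neq1\) if and only
if \(n\neq2\) or \(d\leq2\).
\item For \(n,d\geq2\) and any finite set of primitive elements of \(S_{n,d}\),
some endomorphism takes each of them to a conjugate and is not an automorphism.
\end{enumerate}
\end{Answer}

\subsection{Solution}

\begin{lemma}
\label{lem:finite}
Let \(n,d\geq2\) and \(u_1,\ldots,u_k\in S_d\setminus S_d^{(d-1)}\). There is
an endomorphism of \(S_d\) that takes each \(u_i\) to a conjugate and is not an
automorphism.
\end{lemma}

\begin{proof}
We work over the Ore domain \(R=\Z S_{d-1}\) and use
Proposition~\ref{prop:fox}(i) with \(P=F^{(d-1)}\). Choose a row \(q\) with
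\(qb=0\) and some entry \(q_j\neq0\). Each \(u_i-1\) is nonzero in \(R\). The
Ore condition therefore gives \(r\neq0\) and \(s_1,\ldots,s_k\in R\) with
\[
(\partial_ju_i)\,3r=(u_i-1)s_i,\qquad 1\leq i\leq k.
\]
Choose \(v,g_i\in S_d^{(d-1)}\) with \(D(v)=3rq\) and \(D(g_i)=-s_iq\). Let
\(\varphi\) send \(x_j\) to \(vx_j\) and fix the other generators. It induces
the identity on \(S_{d-1}\), and \(J(\varphi)=I+aq\), where the column \(a\)
has \(3r\) in position \(j\) and zeros elsewhere. Hence
\[
D(\varphi(u_i))=D(u_i)+(u_i-1)s_iq=D(g_iu_ig_i^{-1}),
\]
so \(\varphi(u_i)=g_iu_ig_i^{-1}\).

If \(\varphi\) were an automorphism, \(J(\varphi)\) would be invertible by the
chain rule. Then \(1+qa=1+3q_jr\) would be a unit, with inverse
\(1-qJ(\varphi)^{-1}a\). The group \(S_{d-1}\) is locally indicable, so all
units of \(R\) have the form \(\pm g\) with \(g\in S_{d-1}\) \cite{H40}.
Reduction modulo \(3\) forces this unit to be \(1\). Thus \(q_jr=0\), which is
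impossible in a domain.
\end{proof}

\begin{proof}[Proof of Answer~\ref{ans:two}]
By the theorems of Nielsen and of Bachmuth, Formanek, and Mochizuki,
\(\Orb([x_1,x_2])\) consists of the conjugates of \([x_1,x_2]^{\pm1}\). For
\(d\geq3\), this commutator lies outside \(S_d^{(d-1)}\), so
Lemma~\ref{lem:finite} gives (i). Primitive elements lie outside \(S_d'\), so
the same lemma gives (ii).
\end{proof}

We do not determine which other orbits in \(S_{2,d}\) behave in this way. The
proof of Answer~\ref{ans:main} does cover \(e\leq1\) for every \(d\). Hence an
endomorphism of \(S_{2,d}\), \(d\geq3\), that preserves a nontrivial orbit
always induces an automorphism of \(S_{2,2}\).

\section{Primitive-preserving endomorphisms in other solvable varieties}
\label{sec:var}

A \emph{relatively free group} of rank \(n\) is a quotient of \(F\) by a fully
invariant subgroup. Primitive-preserving endomorphisms of such a group are
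defined as before. Malestein and Putman constructed representations of finite
\(p\)-quotients of \(F\) in which no primitive element fixes a nonzero vector
\cite[Section~2]{MP19}. Their construction settles the next question.

\begin{Question}
Is every primitive-preserving endomorphism of a solvable relatively free group
of finite rank an automorphism?
\end{Question}

\begin{Answer}
\label{ans:var}
No. For every \(n\geq2\), some finite solvable relatively free group of rank
\(n\) has a noninjective endomorphism that takes every primitive element to a
conjugate.
\end{Answer}

\subsection{Solution}

The first two paragraphs of the proof give the construction of \cite{MP19} for
\(p=2\).

\begin{proof}[Proof of Answer~\ref{ans:var}]
Let \(m\geq n\) be a power of \(2\). Let \(\mathcal A\) be the free associative
algebra \(\F_2\langle X_1,\ldots,X_n\rangle\) modulo the words of length
greater than \(m\). The map \(x_i\mapsto1+X_i\) takes \(F\) onto a finite
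\(2\)-group \(Q\leq\mathcal A^\times\). Every endomorphism of \(F\) induces one
of \(\mathcal A\), so the kernel \(K\) is fully invariant.

Restrict the norm of \(\F_{2^m}/\F_2\) to an \(n\)-dimensional subspace. This
gives a homogeneous polynomial of degree \(m\) that equals \(1\) on
\(\F_2^n\setminus\{0\}\). Assign each of its coefficients to one word in the
\(X_i\) that represents the corresponding monomial, and assign zero to all
other words. The result is a linear functional \(\ell\) on the degree-\(m\)
component \(\mathcal A_m\) such that
\[
\ell\bigl((t_1X_1+\cdots+t_nX_n)^m\bigr)=1,\qquad 0\neq t\in\F_2^n.
\]
The subgroup \(Z=Q\cap(1+\mathcal A_m)\) is central in \(Q\), and
\(\theta(1+\xi)=(-1)^{\ell(\xi)}\) is a character \(Z\to\F_3^\times\).

The group \(G=F/K'K^3\) is finite, solvable, and relatively free. It splits as
\(A\rtimes Q\), where \(A=K/K'K^3\). By Theorem~\ref{thm:known}(i), \(A\)
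contains \(\F_3Q\). The \(\theta\)-eigenspace \(A_\theta\) of \(Z\) in \(A\) is
therefore nonzero. The module \(A\) is the direct sum of the eigenspaces of
\(Z\), and they are \(Q\)-invariant. Hence there is an endomorphism \(\varphi\)
of \(G\) that kills \(A_\theta\) and is the identity on \(Q\) and on the other
eigenspaces.

Let \(u\in G\) be primitive. Its image in \(Q\) is \(1+\xi\), where \(\xi\) has
a nonzero linear part \(\xi_1\). Since \((1+\xi)^m=1+\xi_1^m\), the element
\(u^m\) acts on \(A_\theta\) as \(-1\). Thus \(1-u\) is bijective on
\(A_\theta\), and every element of the coset \(A_\theta u\) is conjugate to
\(u\). This coset contains \(\varphi(u)\).
\end{proof}

\end{document}
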